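\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\ZZP{\mathbb{Z}_{+}}

\begin{document}

\title{Characterizing and Recognizing JM Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A move of hypergraph $NIM$ selects an edge of a given hypergraph and takes stones from every pile of that edge. The hypergraph is called JM if the Sprague-Grundy function of this game obeys a formula that goes back to Jenkyns and Mayberry. Boros, Gurvich, Ho, Makino and Mursic found three conditions that together imply this property. We give necessary and sufficient conditions. They take a simple form on a combinatorially defined class that contains both the hypergraphs of that theorem and the symmetric JM hypergraphs. We answer two open questions in the negative: a JM hypergraph need not be minimum-decreasing, and a conjunctive compound of JM hypergraphs need not be JM. Finally, we prove that the JM property is decidable and $\Pi_2^p$-hard, and that it is $\Pi_2^p$-complete on the above class.
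\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The game of $NIM$, solved by Bouton \cite{Bou}, is played with piles of stones. A move takes stones from one pile, and a player who is left without a move loses. Hypergraph $NIM$ lets a move act on several piles. Let $V$ be a set of $n$ piles, and let $\cH\subseteq 2^V$ be a nonempty family of nonempty sets, called edges, whose union is $V$. A position of $NIM_\cH$ is a vector $x\in\ZZP^V$. A move selects an edge and takes at least one stone from each of its piles.

The Sprague-Grundy (SG) function $\G$ \cite{Spr,Gru} assigns to a position the least nonnegative integer that is not assigned to any position reachable from it in one move. Its zeros are the positions won by the previous player, and its values determine the winner of a disjunctive sum. It is known explicitly for few hypergraphs. Jenkyns and Mayberry \cite{JM} computed it when $n\geq 3$ and $\cH$ consists of all nonempty proper subsets of $V$, a case of Moore's game \cite{Moo}. Their formula was later found to hold for quite different hypergraphs \cite{Exact,Mat,Sym}.

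To state it, let the \emph{height} $h(x)$ be the length of a longest play from $x$, let $e$ be the all-ones vector, and put
\[
m(x)=\min_{i\in V}x_i,\qquad y(x)=h(x-m(x)e),\qquad \Delta(\eta)=\binom{\eta+1}{2}.
\]
(As in \cite{Comp}, our $y$ is one less than the function $y_\cH$ of \cite{Mat}.) A position is \emph{long} if $m(x)\leq\Delta(y(x))$, and \emph{short} otherwise. With $m=m(x)$ and $y=y(x)$, the \emph{JM formula} is
\begin{equation}\label{e-JM}
\U(x)=\begin{cases}
h(x)&\text{if $x$ is long,}\\
\Delta(y)+\bigl((m-\Delta(y)-1)\bmod (y+1)\bigr)&\text{if $x$ is short.}
\end{cases}
\end{equation}
The hypergraph $\cH$ is \emph{JM} if $\G=\U$.

For $W\subseteq V$ let $\cH_W$ be the family of edges contained in $W$. A \emph{transversal edge} of a hypergraph is an edge that meets all its edges, and a hypergraph without one is \emph{transversal-free}. A \emph{height move} is a move that lowers the height by exactly one. The main theorem of Boros, Gurvich, Ho, Makino and Mursic \cite[Theorem 2]{Mat} says that $\cH$ is JM if it has the following three properties.
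\begin{itemize}
\item[(A1)] $\cH$ is transversal-free, and $\cH_W$ has a transversal edge whenever $W\neq V$ and $\cH_W\neq\emptyset$.
\item[(D1)] Any two edges $H,H'$ are joined by a sequence $H=H_0,\dots,H_q=H'$ of edges inside $H\cup H'$ with $H_{i+1}\cap H_i\neq\emptyset$ and $|H_{i+1}\setminus H_i|\leq 1$ for all $i<q$.
\item[(D2)] From every position with $m(x)>0$ some height move takes a single stone from each pile of an edge that contains a smallest pile.
\end{itemize}
They showed that (A1) is necessary, and suggested that (D2) may be necessary too. In \cite{Sym} they proved that a symmetric hypergraph, that is, one invariant under all permutations of $V$, is JM exactly when (A1) holds and $n\geq 3$. Such hypergraphs need not satisfy (D1). Boros, Gurvich, Kitrossky and Makino \cite{Comp}, who call hypergraphs with (D2) \emph{minimum-decreasing}, proved that the class defined by (A1), (D1) and (D2) is closed under conjunctive compounds. They asked whether the same is true for all JM hypergraphs, whether (D2) is necessary, and whether JM hypergraphs have a combinatorial characterization.

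The right replacement for (D2) turns out to be the following weaker property.
\begin{itemize}
\item[(E1)] From every long position with $m(x)>0$ some height move leads to a long position.
\end{itemize}
In place of (D1) we use the absence of certain subfamilies of $\cH$, which we call \emph{traps}. Their definition, given in Section \ref{s4}, does not involve positions or heights. Our results are as follows.
\begin{itemize}
\item[(i)] A hypergraph is JM if and only if it is transversal-free and satisfies (E1) and a condition (E2), which concerns only heights that some move emptying a whole edge stays above (Theorem \ref{t-char}).
\item[(ii)] A trap-free hypergraph is JM if and only if it is transversal-free and satisfies (E1) (Theorem \ref{t-trap}). Hypergraphs with (A1) and (D1) are trap-free, and so are the symmetric JM hypergraphs. Thus one theorem contains the sufficiency results of both \cite{Mat} and \cite{Sym}, and it has a converse.
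\item[(iii)] For a trap-free and transversal-free hypergraph, \eqref{e-JM} is correct at all short positions and at all positions with an empty pile, even if (E1) fails (Theorem \ref{t-short}).
\item[(iv)] There is a JM hypergraph on nine vertices that violates (D2). JM hypergraphs are not closed under conjunctive compounds (Theorem \ref{t-D2} and Corollary \ref{c-comp}).
\item[(v)] The JM property is decidable. It is $\Pi_2^p$-hard, and it is $\Pi_2^p$-complete for trap-free hypergraphs (Theorems \ref{t-hard}, \ref{t-dec} and \ref{t-complete}).
\end{itemize}
Like (D2), condition (E1) quantifies over positions. By (v), something of this kind is unavoidable. Unless the polynomial hierarchy collapses, no Boolean combination of NP and coNP conditions, such as (A1), (D1) or trap-freeness, characterizes JM hypergraphs.

Section \ref{s2} collects basic facts, and Section \ref{s3} proves the general characterization. Section \ref{s4} treats trap-free hypergraphs. Section \ref{s5} contains the counterexamples, and Section \ref{s6} deals with recognition. Section \ref{s7} lists what remains open.

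\section{Basic Concepts and Notation}\label{s2}

Most facts in this section appear in some form in \cite{Mat}. We include the short proofs.

\subsection{Moves and Height}

A move $x\to x'$ that uses the edge $H$ is an \emph{$H$-move}, and $x'$ is a \emph{successor} of $x$. Let $\chi(H)$ be the characteristic vector of $H$, and let $x\geq\chi(H)$. The \emph{slow} $H$-move leads to $x^{s(H)}=x-\chi(H)$. The \emph{fast} $H$-move empties the piles of $H$ and leads to $x^{f(H)}$. A function is the SG function if and only if every move changes its value and every smaller value is attained at a successor.

The \emph{load} of a multiset $P$ of edges at a pile $i$ is the number of members of $P$ that contain $i$. If it is at most $x_i$ for all $i$, then $P$ is a \emph{packing} in $x$. The height $h(x)$ is the size of a maximum packing in $x$. Hence $h$ is monotone, and removing one stone lowers it by at most one. The slow move along any member of a maximum packing is a height move. Adding $m(x)$ copies of an edge to a packing in $x-m(x)e$ shows that
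\begin{equation}\label{e-my}
h(x)\geq m(x)+y(x).
\end{equation}
We write $V(\cF)$ for the union of a family or multiset $\cF$ of edges.

\begin{lemma}\label{l-move}
Let $x\to x'$ be a move. If $m(x')=m(x)$, then $y(x')<y(x)$. If $\cH$ is transversal-free, then $h(x')\geq m(x)$ and $0\leq m(x)-m(x')\leq y(x')$.
\end{lemma}

\begin{proof}
If $m(x')=m(x)=m$, then $x-me\to x'-me$ is a move. If $\cH$ is transversal-free, then some edge is untouched by the move, and all its piles have at least $m(x)$ stones in $x'$.
\end{proof}

\subsection{Long Positions}

Every position with an empty pile is long.

\begin{lemma}\label{l-long}
If $x$ is long, then $x'$ is long in each of the following cases:
\begin{itemize}
\item[(a)] $x'\geq x$ and $m(x')=m(x)$;
\item[(b)] $x'$ arises from $x$ by decreasing a smallest pile;
\item[(c)] $x'=x^{s(H)}$, where $H$ contains a smallest pile of $x$.
\end{itemize}
In particular, {\rm (D2)} implies {\rm (E1)}.
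\end{lemma}

\begin{proof}
In each case $m(x')\leq m(x)$ and $x'-m(x')e\geq x-m(x)e$, so $y(x')\geq y(x)$.
\end{proof}

\begin{lemma}\label{l-desc}
Let $x\to x'$ be an $H$-move, and let $h(x^{f(H)})\leq t\leq h(x')$.
\begin{itemize}
\item[(a)] If $x'$ has an empty pile, then some successor of $x$ with an empty pile has height $t$.
\item[(b)] If $x'$ is long and has a smallest pile in $H$, then some long successor of $x$ has height $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass from $x'$ to $x^{f(H)}$ by removing one stone at a time. All positions on the way are successors of $x$, and one of them has height $t$. This proves (a). For (b), empty the smallest pile first. Then all positions on the way are long by Lemma \ref{l-long}(b).
\end{proof}

\subsection{JM Formula}

The intervals $I(\eta)=\{\Delta(\eta),\dots,\Delta(\eta)+\eta\}$, $\eta\geq 0$, partition $\ZZP$. For short $x$, the value $\U(x)$ is the element of $I(y(x))$ that is congruent to $m(x)-1$ modulo $y(x)+1$. In particular $\U(x)<m(x)$. For long $x$ we have $\U(x)\geq m(x)$ by \eqref{e-my}.

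\begin{lemma}\label{l-val}
Let $\cH$ be transversal-free, and let $x\to x'$ be a move.
\begin{itemize}
\item[(a)] $x'$ is short if and only if $\U(x')<m(x)$.
\item[(b)] Let $t<m(x)$, $t\in I(\eta)$, and $d=(m(x)-1-t)\bmod(\eta+1)$. Then $\U(x')=t$ if and only if $m(x')=m(x)-d$ and $y(x')=\eta$.
\item[(c)] $\U(x')\neq\U(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x'$ is short, then $\U(x')<m(x')\leq m(x)$. If it is long, then $\U(x')=h(x')\geq m(x)$ by Lemma \ref{l-move}.

(b) If $\U(x')=t$, then $x'$ is short, $y(x')=\eta$, and $m(x)-m(x')\equiv d\pmod{\eta+1}$. Lemma \ref{l-move} gives $0\leq m(x)-m(x')\leq\eta$, so $m(x)-m(x')=d$. Conversely, $m(x)-d\geq t+1>\Delta(\eta)$, so a position with these parameters is short, and its value is $t$.

(c) If $x$ is long, then $\U(x)=h(x)$ exceeds the values of long successors, and by (a) also those of short ones. If $x$ is short, apply (b) to $t=\U(x)$. Here $d=0$ and $\eta=y(x)$, and no successor has these parameters by Lemma \ref{l-move}.
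\end{proof}

\section{Necessary and Sufficient Conditions}\label{s3}

Let $\varphi(x)$ be the largest height that a fast move from $x$ can leave:
\[
\varphi(x)=\max\{h(x^{f(H)})\mid H\in\cH,\ x\geq\chi(H)\},
\]
with $\varphi(x)=0$ if there is no move. Consider the following property.
\begin{itemize}
\item[(E2)] Let $x$ be a position and $m(x)\leq t<\varphi(x)$. If $t\leq y(x)$, then some successor of $x$ with an empty pile has height $t$. If $x$ is long, then some long successor of $x$ has height $t$.
\end{itemize}

\begin{theorem}\label{t-char}
A hypergraph is JM if and only if it is transversal-free and satisfies {\rm (E1)} and {\rm (E2)}.
\end{theorem}

The proof passes through two auxiliary properties.
\begin{itemize}
\item[(B1)] If $x$ is long and $m(x)\leq t<h(x)$, then some long successor of $x$ has height $t$.
\item[(C)] If $m(x)\leq t\leq y(x)$ and $t<h(x)$, then some successor of $x$ with an empty pile has height $t$.
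\end{itemize}
Property (B1) is from \cite{Mat}, and (C) restates the properties (C2) and (C3) of that paper. It is shown there that they suffice for a transversal-free hypergraph to be JM. We first show that they are also necessary. Then we show that (E1) takes care of all heights $t\geq\varphi(x)$.

\subsection{Necessary Conditions}

\begin{lemma}\label{l-nec}
A JM hypergraph is transversal-free and satisfies {\rm (B1)} and {\rm (C)}.
\end{lemma}

\begin{proof}
We have $\U(e)=0$. A transversal edge would give a move from $e$ to a terminal position, so there is none. Property (B1) now follows from Lemma \ref{l-val}(a).

For (C), let $z$ be a position with $d=m(z)$ and $y=y(z)$, and let $d\leq\eta\leq y$ and $\eta<h(z)$. Note that $\eta=y$ forces $d\geq1$. Choose $c>\Delta(y)$ with $c+d-1\equiv\Delta(y)+y\pmod{y+1}$. Then $x=z+ce$ is short, and $\U(x)$ is the largest element of $I(y)$. Let $t\in I(\eta)$ satisfy $t\equiv c-1\pmod{\eta+1}$. Then $t<\U(x)$. This is clear if $\eta<y$, and for $\eta=y$ it follows from $1\leq d\leq y$. Hence some successor $x'$ of $x$ has $\U(x')=t$. By Lemma \ref{l-val}(b), $m(x')=c$ and $y(x')=\eta$. So $x'-ce$ is a successor of $z$ with an empty pile and height $\eta$.
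\end{proof}

\subsection{Sufficient Conditions}

\begin{lemma}\label{l-low}
Let $\cH$ be transversal-free and satisfy {\rm (C)}. If $0\leq t<\min\{m(x),\U(x)\}$, then some short successor $x'$ of $x$ has $\U(x')=t$.
\end{lemma}

\begin{proof}
Define $\eta$ and $d$ as in Lemma \ref{l-val}(b). If $x$ is long, then $t<m(x)\leq\Delta(y(x))$, so $\eta<y(x)$. If $x$ is short, then $t<\U(x)$ gives $\eta\leq y(x)$ and $(d,\eta)\neq(0,y(x))$. In both cases $z=x-(m(x)-d)e$ satisfies $m(z)=d\leq\eta\leq y(z)$, and $\eta<h(z)$ by \eqref{e-my}. By (C), $z$ has a successor $z'$ with an empty pile and height $\eta$. By Lemma \ref{l-val}, $x'=z'+(m(x)-d)e$ is as required.
\end{proof}

Lemmas \ref{l-val}(c), \ref{l-nec} and \ref{l-low} give the following.

\begin{corollary}\label{c-BC}
A hypergraph is JM if and only if it is transversal-free and satisfies {\rm (B1)} and {\rm (C)}.\qed
\end{corollary}

\begin{lemma}\label{l-zero}
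Let $\cH$ be transversal-free. If $\varphi(x)\leq t\leq m(x)+y(x)$ and $t<h(x)$, then some successor of $x$ with an empty pile has height $t$.
\end{lemma}

\begin{proof}
If $m(x)=0$, apply Lemma \ref{l-desc}(a) to a height move. Otherwise let $H$ be an edge through a smallest pile $j$, and let $C$ be an edge disjoint from $H$. Obtain $x'$ from $x^{s(H)}$ by emptying $j$. Then $x'\geq x-m(x)e+m(x)\chi(C)$, so $h(x')\geq y(x)+m(x)\geq t$. Lemma \ref{l-desc}(a) applies again.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l-key}
Let $\cH$ satisfy {\rm (E1)}. If $x$ is long, $m(x)>0$ and $\varphi(x)\leq t<h(x)$, then some long successor of $x$ has height $t$.
\end{lemma}

\begin{proof}
Suppose not. Since $t\geq\varphi(x)$, Lemma \ref{l-desc}(b) shows:
\begin{itemize}
\item[$(*)$] if an $H$-move leads from $x$ to a long position of height at least $t$, then no smallest pile of that position lies in $H$.
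\end{itemize}
Put $m=m(x)$, and let $r$ be the least integer with $m\leq\Delta(r)$. A position with minimum $m$ is long exactly when its $y$-value is at least $r$.

By (E1), $x$ has a long successor of height at least $t$. Let $z$ be one with the fewest stones, reached by an $H$-move. Then $h(z)\geq t+1$. By $(*)$, $m(z)=m$ and $z_i>m$ for all $i\in H$. Removing one more stone from a pile of $H$ gives a successor of $x$ with minimum $m$, height at least $t$, and $y$-value at least $y(z)-1$. It is short by the choice of $z$. Therefore $y(z)=r$.

By (E1) there is a height move $z\to z'$ to a long position, say an $H'$-move. If $m(z')=m$, then $y(z')<r$ by Lemma \ref{l-move}, and $z'$ would be short. Hence $m(z')<m$, and the smallest piles of $z'$ lie in $H'$. Let $x'$ agree with $z'$ on $H'$ and with $x$ elsewhere. Then $x\to x'$ is an $H'$-move, $x'\geq z'$, and $m(x')=m(z')$. So $x'$ is long by Lemma \ref{l-long}(a), it has a smallest pile in $H'$, and $h(x')\geq h(z)-1\geq t$. This contradicts $(*)$.
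\end{proof}

\begin{proof}[Proof of Theorem \ref{t-char}]
We use Corollary \ref{c-BC}. Let $\cH$ be transversal-free. Properties (B1) and (C) contain (E2). If $m(x)>0$, then $h(x)-1\geq m(x)$ by Lemma \ref{l-move}, so (B1) contains (E1). Conversely, (E2) gives (B1) and (C) for $t<\varphi(x)$. For $t\geq\varphi(x)$, Lemma \ref{l-zero} gives (C), and it gives (B1) when $m(x)=0$. Lemma \ref{l-key} gives (B1) when $m(x)>0$.
\end{proof}

\section{Trap-Free Hypergraphs}\label{s4}

\subsection{Traps}

Call an edge $S$ a \emph{swap} for a family $\cF\subseteq\cH$ if
\[
\emptyset\neq S\setminus F\subseteq V\setminus V(\cF)\qquad\text{for some }F\in\cF.
\]
This relation is borrowed from property (D3) of \cite{Mat}. That property asks for a swap for every nonempty $\cF$ with $V(\cF)\neq V$, and it is shown there to imply (D2).

Let $W\subseteq V$ and $k\in V$. A nonempty family $\cT\subseteq\cH_W$ is a \emph{$(W,k)$-trap} if for every $H\in\cT$ there is a family $\cF\subseteq\cH_{W\setminus H}$ such that
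\begin{itemize}
\item some member of $\cF$ avoids $k$, and
\item every swap for $\cF$ that is contained in $W$ belongs to $\cT$.
\end{itemize}
We call $\cH$ \emph{trap-free} if it has no $(W,k)$-trap for any $W$ and $k$.

For example, if $W\neq V$ and $\cH_W$ is nonempty and transversal-free, then $\cH_W$ is a $(W,k)$-trap for $k\notin W$. So a trap-free and transversal-free hypergraph satisfies (A1). A trap is a finite certificate that can be checked in polynomial time, so trap-freeness is in coNP.

\begin{lemma}\label{l-trap}
Let $\cH$ be trap-free. If $m(x)\leq t<\varphi(x)$, then some successor of $x$ with an empty pile has height $t$. In particular, {\rm (E2)} holds.
\end{lemma}

\begin{proof}
Suppose there is no such successor. Let $W$ be the set of nonempty piles, let $k$ be a smallest pile, and put
\[
\cT=\{H\in\cH_W\mid h(x^{f(H)})>t\}.
\]
This family is nonempty since $t<\varphi(x)$. Given $H\in\cT$, choose a packing $P$ of size $t+1$ in $x^{f(H)}$, and let $\cF\subseteq\cH_{W\setminus H}$ be the set of its members. As $t+1>x_k$, some member avoids $k$.

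Let $S\subseteq W$ be a swap for $\cF$, with $F$ as in the definition. Consider the $S$-move $x\to x'$ that empties the piles of $S\setminus F$ and takes one stone from each pile of $S\cap F$. Deleting one copy of $F$ from $P$ leaves a packing in $x'$. So $h(x')\geq t$, and $x'$ has an empty pile. By Lemma \ref{l-desc}(a) and our assumption, $h(x^{f(S)})>t$, that is, $S\in\cT$. Thus $\cT$ is a $(W,k)$-trap, a contradiction.
\end{proof}

Together with Theorem \ref{t-char}, this proves the following.

\begin{theorem}\label{t-trap}
A trap-free hypergraph is JM if and only if it is transversal-free and satisfies {\rm (E1)}.\qed
\end{theorem}

Much of the formula survives without (E1).

\begin{theorem}\label{t-short}
Let $\cH$ be trap-free and transversal-free. Then $\G(x)=\U(x)$ whenever $x$ is short or has an empty pile, and $\G(x)\geq m(x)+y(x)$ whenever $x$ is long. In particular, $\G(x)=0$ if and only if $y(x)=0$.
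\end{theorem}

\begin{proof}
By Lemmas \ref{l-zero} and \ref{l-trap}, every $t$ with $m(x)\leq t\leq m(x)+y(x)$ and $t<h(x)$ is the height of a successor with an empty pile. So (C) holds, and $\G=h$ on positions with an empty pile.

For the other claims use induction on the number of stones. A long successor $x'$ of $x$ has $\G(x')\geq m(x')+y(x')\geq m(x)$ by Lemma \ref{l-move}, and a short one has $\G(x')=\U(x')$. If $x$ is short, Lemmas \ref{l-val}(c) and \ref{l-low} now give $\G(x)=\U(x)$. If $x$ is long, the SG values below $m(x)$ are attained at successors by Lemma \ref{l-low}. Those from $m(x)$ to $m(x)+y(x)-1$ are attained at successors with an empty pile. The last statement follows, since a long position with $y(x)=0$ is terminal.
\end{proof}

\subsection{Classes of Trap-Free Hypergraphs}

\begin{lemma}\label{l-nb}
Let $\cT$ be a $(W,k)$-trap. For every $H\in\cT$ there is an edge $C(H)\subseteq W\setminus(H\cup\{k\})$ such that $\cT$ contains every $H'\in\cH_W$ that meets $H$ and satisfies $H'\setminus H\subseteq C(H)$ or $|H'\setminus H|\leq1$.
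\end{lemma}

\begin{proof}
Let $\cF$ be the family associated with $H$, and let $C(H)\in\cF$ avoid $k$. For $H'$ as stated, the set $H'\cap V(\cF)\subseteq H'\setminus H$ lies in a single member $F$ of $\cF$. So $H'\setminus F$ avoids $V(\cF)$, and it contains $H'\cap H\neq\emptyset$. Hence $H'$ is a swap for $\cF$.
\end{proof}

\begin{lemma}\label{l-classes}
A hypergraph with property {\rm (A1)} is trap-free in each of the following cases:
\begin{itemize}
\item[(a)] it satisfies {\rm (D1)};
\item[(b)] it is symmetric and $n\geq3$;
\item[(c)] it is connected and every edge is disjoint from exactly one edge.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\cT$ is a $(W,k)$-trap. If $W\neq V$, we may replace $k$ by a vertex outside $W$. The hypergraph $\cH_{W\setminus\{k\}}$ is nonempty, so by (A1) it has a transversal edge $T$. Then $T\notin\cT$, because $C(T)$ cannot exist.

(a) Join some $H\in\cT$ to $T$ as in (D1). By Lemma \ref{l-nb}, the whole sequence lies in $\cT$, a contradiction.

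(b) Let $\lambda_1<\dots<\lambda_q$ be the edge sizes. By \cite[Theorem 2]{Sym}, (A1) means that $\lambda_{i+1}-\lambda_i\leq\lambda_1$ for all $i<q$ and $\lambda_1+\lambda_q=n$. Let $H$ be any largest member of $\cT$. If $|H|<\lambda_q$, then adding vertices of $C(H)$ to $H$ gives a larger member. So $|H|=\lambda_q$, whence $H\cup C(H)=V$ and $k\in H$. As $\lambda_q\geq n/2>1$, replacing $k$ by a vertex of $C(H)$ gives another largest member of $\cT$. It avoids $k$, a contradiction.

(c) The family associated with $H\in\cT$ consists of the one edge disjoint from $H$. Every edge that meets $H$ is a swap for it. So $\cT$ contains all edges of $\cH_W$ that meet one of its members. If $W=V$, connectivity gives $T\in\cT$. If $W\neq V$, then $T$ meets every edge of $\cH_W$, and again $T\in\cT$.
\end{proof}

By (a) and Lemma \ref{l-long}, Theorem \ref{t-trap} contains \cite[Theorem 2]{Mat}, and it shows that under (D1) the JM property is equivalent to (A1) and (E1). Symmetric hypergraphs satisfy (D2), since an unused smallest pile can be substituted into any member of a maximum packing. So (b) recovers the sufficiency part of \cite[Theorem 1]{Sym}. Case (c) covers every antichain of at least four sets that is closed under complementation. One such antichain is formed by the facets of the $3$-cube. It is not JM \cite{Mat}, but Theorem \ref{t-short} applies to it.

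\section{JM Hypergraphs That Are Not Minimum-Decreasing}\label{s5}

\subsection{A Construction}

Let $U$ be a set with $|U|\geq3$, let $p,j\in U$ be distinct, and let $b\notin U$. Let $\cK$ be a nonempty family of subsets of $U$ with $\bigcap\cK=\{p\}$ and $\{p\}\notin\cK$. Put $B=U\setminus\{p\}$ and $\cK^+=\cK\cup\{B\}$. On $V=U\cup\{b\}$ define
\[
\cH(\cK)=\cK^+\cup\bigl\{\{b\}\bigr\}\cup\bigl\{\{b,i\}\bigm| i\in U\setminus\{j\}\bigr\}.
\]
Its height is $h(x)=x_b+|P|$, where $P$ is a maximum packing of edges of $\cK^+$ in $x$.

\begin{lemma}\label{l-cons}
The hypergraph $\cH(\cK)$ is transversal-free and trap-free.
\end{lemma}

\begin{proof}
The edges of $\cK^+$ are disjoint from $\{b\}$. The edge $\{b,p\}$ is disjoint from $B$, and for $i\neq p$ the edge $\{b,i\}$ is disjoint from some member of $\cK$. So there is no transversal edge.

Suppose that $\cT$ is a $(W,k)$-trap, and apply Lemma \ref{l-nb}. The edges of $\cK^+$ pairwise intersect, and so do the edges through $b$. Hence for $H\in\cT$ exactly one of $H$ and $C(H)$ contains $b$. In particular $b\in W$. If $H\in\cT\cap\cK^+$, then $\{b,i\}\in\cT$ for any $i\in H\setminus\{j\}$. So $\cT$ contains an edge through $b$, and therefore all edges of $\cH_W$ through $b$.

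If $p\in W$, then $C(\{b,p\})=B$. If $p\notin W$, then $C(\{b\})=B$. In both cases $B\subseteq W$ and $k\notin B$. Take $i\in B\setminus\{j\}$. The edge $C(\{b,i\})$ belongs to $\cK$, so $p\in W$ and $k\neq p$. Thus $W=V$ and $k=b$. Every $K\in\cK$ meets $\{b,p\}$ and satisfies $K\setminus\{b,p\}\subseteq B=C(\{b,p\})$, so $K\in\cT$. But $C(K)$ contains $b=k$, a contradiction.
\end{proof}

Call a position \emph{bad} if it violates (E1): it is long, it has no empty pile, and all its height moves lead to short positions. By Theorem \ref{t-trap}, $\cH(\cK)$ is JM if and only if it has no bad position.

\begin{lemma}\label{l-bad}
Let $x$ be a bad position of $\cH(\cK)$, and let $P$ be any maximum packing of $\cK^+$ in $x$. Then $j$ is the only smallest pile, and $V(P)=U\setminus\{j\}$.
\end{lemma}

\begin{proof}
The slow moves along $\{b\}$ and along members of $P$ are height moves. By Lemma \ref{l-long}(c), no smallest pile lies in $V(P)\cup\{b\}$. Suppose that $i\in U\setminus\{j\}$ is not in $V(P)$. Then emptying $i$ and taking one stone from $b$ is a height move to a long position, which is impossible. Both claims follow.
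\end{proof}

Call $x$ \emph{rigid} if $0<x_j<x_i$ for all $i\neq j$, and every maximum packing of $\cK^+$ in $x$ has load $0$ at $j$ and load $x_i$ at every other $i\in U$.

\begin{lemma}\label{l-rigid}
Every height move $x\to x'$ from a rigid position satisfies $m(x')=m(x)$.
\end{lemma}

\begin{proof}
A maximum packing of $\cH(\cK)$ in $x$ consists of $x_b$ edges through $b$ and a maximum packing of $\cK^+$. So it avoids $j$ and has load $x_i$ at every $i\neq j$. The edge of the move, added to a maximum packing in $x'$, gives such a packing. Hence $x'_j=x_j$, and $x'_i\geq x_i-1\geq x_j$ for $i\neq j$.
\end{proof}

\subsection{Two Counterexamples}

Let $U=\{p,j,q_1,q_2,q_3,w_1,w_2,w_3\}$, and let $\cK$ consist of
\[
K_0=\{p,w_1,w_2,w_3\}\qquad\text{and}\qquad K_a=(K_0\setminus\{w_a\})\cup\{q_a\},\quad a=1,2,3.
\]
The hypergraph $\cH^*=\cH(\cK)$ has nine vertices and thirteen edges.

\begin{theorem}\label{t-D2}
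The hypergraph $\cH^*$ is JM and violates {\rm (D2)}. In fact, it has positions without empty piles from which no height move, slow or not, decreases the minimum.
\end{theorem}

\begin{proof}
Suppose that $x$ is bad. Put $m=m(x)$, and let $P$ be as in Lemma \ref{l-bad}. Then $B\notin P$. Let $\ell$ be the least of the multiplicities of $K_1,K_2,K_3$ in $P$, attained by $K_a$. Every pile of $K_0$ lies in at least two of these three edges, so it has at least $2\ell$ stones.

If $\ell<m$, take one stone from $b$ and reduce $q_a$ to $\ell$. This is a height move, as $P$ remains a packing. The new position has minimum $\ell$, and $K_0$ shows that its $y$-value is at least $\ell$. If $\ell\geq m$, take one stone from $b$ only. This height move keeps the minimum $m$, and the new $y$-value is at least $2\ell-m\geq m$. Since $\eta\leq\Delta(\eta)$ for all $\eta\in\ZZP$, the new position is long in both cases. This contradiction shows that $\cH^*$ is JM.

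For $N\geq2$ define a position $x^N$ by
\[
x_j=N-1,\qquad x_b=x_{q_a}=N,\qquad x_{w_a}=2N,\qquad x_p=3N\qquad(a=1,2,3).
\]
Each of $K_1,K_2,K_3$ contains two of the piles $w_a$, while $K_0$ and $B$ contain all three. So a packing of $\cK^+$ has size at most $3N$, and equality requires that only $K_1,K_2,K_3$ occur. Because of the piles $q_a$, each of them then occurs exactly $N$ times, and this is indeed a packing. Thus $x^N$ is rigid and $h(x^N)=4N$. Lemma \ref{l-rigid} completes the proof.
\end{proof}

The \emph{conjunctive compound} of hypergraphs $\cH_1$ and $\cH_2$ on disjoint ground sets has the edges $H_1\cup H_2$ with $H_1\in\cH_1$ and $H_2\in\cH_2$. Its height is the minimum of the two heights.

\begin{corollary}\label{c-comp}
The conjunctive compound of two JM hypergraphs need not be JM.
\end{corollary}

\begin{proof}
Take $\cH^*$ and the family of all nonempty proper subsets of a $4$-element set. The latter is JM \cite{JM}, and its height is the total number of stones. Consider the position formed by $x^{11}$ and $(11,11,11,11)$. Both parts have height $44$, and $m=10$. The height of $x^{11}-10e$ is at least $12$, by $K_0$, so $y=4$. As $\Delta(4)=10$, the position is long. A height move of the compound is a height move in both parts. It keeps the minimum $10$ in the first part, and takes a single stone from the second. So it leads to a position with $m=10$ and $y\leq3$, which is short. Hence (E1) fails.
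\end{proof}

\section{Recognition of JM Hypergraphs}\label{s6}

In this section a hypergraph is given by the list of its edges.

\subsection{Hardness}

\begin{theorem}\label{t-hard}
Deciding whether a hypergraph is JM is $\Pi_2^p$-hard, even for hypergraphs that are transversal-free and trap-free.
\end{theorem}

\begin{proof}
Consider a CNF with a set $X$ of variables, each declared universal or existential, and a set $\cC$ of clauses. Call the instance \emph{true} if every assignment of the universal variables extends to a satisfying assignment. Deciding this is $\Pi_2^p$-complete \cite{Sto,Wra}. By adding a variable and a clause, we may assume that some existential variable $s^*$ forms a positive unit clause $c^*$.

\smallskip
\emph{The construction.} Take the vertices $j$, $g_0$, $q_0$, the vertices $g_s,q_s,d_s$ for $s\in X$, the vertices $u_{s,0},u_{s,1}$ for universal $s$, and the clauses themselves. Put $L_{s,a}=\{u_{s,a}\}$ for universal $s$ and $L_{s,a}=\emptyset$ for existential $s$. Let $L$ be the union of these sets. The \emph{cores} are the following sets, where $s\in X$ and $a\in\{0,1\}$:
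\begin{align*}
G&=\{g_0,q_0\}\cup L\cup\{d_s\mid s\in X\},\\
J&=\{g_0,j\}\cup L\cup\cC,\\
A_{s,a}&=\{g_s,q_s\}\cup L_{s,a}\cup\cC,\\
E_{s,a}&=\{g_s,d_s\}\cup L_{s,a}\cup\{c\in\cC\mid c\text{ is not satisfied by }s=a\},
\end{align*}
except that $j$ is added to $E_{s^*,0}$ and $E_{s^*,1}$.

Put $N=3(|X|+1)$. Add a vertex for each $3$-subset of $\{1,\dots,N\}$, called a \emph{triple}, and let $T_\kappa$ be the set of triples containing $\kappa$. Add one more vertex $p$, and let $U$ be the set of all these vertices. Define
\[
\cK=\{\{p\}\cup Q\cup T_\kappa\mid Q\text{ is a core},\ 1\leq\kappa\leq N\}.
\]
We have $\bigcap\cK=\{p\}$, because $G\cap A_{s^*,0}=\emptyset$ and $N>3$. The hypergraph $\cH(\cK)$ can be built in polynomial time. By Lemma \ref{l-cons} and Theorem \ref{t-trap}, it remains to show that it has a bad position exactly when the instance is false.

\smallskip
\emph{True instances.} Suppose that $x$ is bad, and let $P$ be as in Lemma \ref{l-bad}. Let $m(x)=1$ first. Every pile other than $j$ has at least two stones. Taking one stone from $b$ is then a height move to a position with $m=1$ and $y\geq1$, which is long. So $x_j=m(x)\geq2$.

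The packing $P$ avoids $j$ and covers $q_0$ and every $q_s$. So it contains an edge with core $G$ and, for each $s$, an edge with some core $A_{s,\alpha_s}$. Since $A_{s,0}=A_{s,1}$ for existential $s$ and the instance is true, we may choose the values $\alpha_s$ so that they satisfy all clauses. In these $|X|+1$ members of $P$ replace $G$ by $J$ and $A_{s,\alpha_s}$ by $E_{s,\alpha_s}$, keeping the parts $\{p\}\cup T_\kappa$. The load at a clause gains one from $J$ and loses at least one from a satisfying literal. The load at $j$ becomes $2$. No other load increases. We obtain a maximum packing of $\cK^+$ that uses $j$, contrary to Lemma \ref{l-bad}.

\smallskip
\emph{False instances.} Fix values $\alpha_s$ of the universal variables that have no satisfying extension, and put $\alpha_s=0$ for existential $s$. Take three copies of $G$ and three copies of each $A_{s,\alpha_s}$. Combine these $N$ cores with $T_1,\dots,T_N$, one each, and with $p$ into a multiset $P_0$ of edges. Let $x$ equal the load of $P_0$ on $U\setminus\{j\}$, and put $x_j=2$ and $x_b=3$. All piles other than $j$ have at least three stones. The piles $g_0$, $g_s$, $d_s$ and the triples have exactly three.

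We claim that $x$ is rigid. Each edge of $\cK$ contains exactly one of the piles $g_0$, $g_s$, and $B$ contains all of them. So a maximum packing $P$ of $\cK^+$ has size $N$, does not use $B$, and has exactly three members through each of these piles. Let $\theta$ be the number of members with core $J$, so that $3-\theta$ members have core $G$. Let $n_s$ be the number of members with core $E_{s,0}$ or $E_{s,1}$. The sizes of the piles give the following.
\begin{itemize}
\item At $d_s$ we have $3-\theta+n_s\leq3$, that is, $n_s\leq\theta$.
\item For universal $s$ and $a\neq\alpha_s$, the three stones of $u_{s,a}$ are used up by $G$ and $J$. So the cores $A_{s,a}$ and $E_{s,a}$ do not occur.
\item A clause $c$ has $3|X|$ stones. So at least $\theta$ members have a core $E_{s,a}$ such that $s=a$ satisfies $c$.
\item At $j$ we have $\theta+n_{s^*}\leq2$, while $n_{s^*}\geq\theta$ by the clause $c^*$. So $\theta\leq1$.
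\end{itemize}
If $\theta=1$, the cores $E_{s,a}$ in $P$ give each variable at most one value, agree with $\alpha$ on the universal variables, and satisfy every clause. This is impossible. Hence $\theta=0$, all $n_s$ vanish, and $P$ has the same cores as $P_0$. Its load at $p$ is $N$. Its total load on the triples is $N\binom{N-1}{2}=3\binom N3$, so each triple has load $3$. This proves the claim.

In $x-2e$, the pile $b$ and every triple have one stone. Any two edges of $\cK^+$ share a triple, and an edge with core $G$ is available. So $y(x)=2=m(x)$, and $x$ is long. By Lemmas \ref{l-rigid} and \ref{l-move}, every height move leads to a position with $m=2$ and $y\leq1$, which is short. Thus $x$ is bad.
\end{proof}

\subsection{Decidability}

Our conditions involve infinitely many positions and a quadratic threshold. We first reduce the nonlinearity to the single equation $R=\binom r2$, and then solve that equation.

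\begin{lemma}\label{l-thr}
Let $\cH$ be transversal-free, $R=\binom r2$, and $R<m(x)\leq R+r$. Let $x'$ be $x$ or a successor of $x$. Then $x'$ is long if and only if
\begin{equation}\label{e-thr}
y(x')\geq r,\qquad\text{or}\qquad y(x')=r-1\ \text{ and }\ m(x')\leq R.
\end{equation}
\end{lemma}

\begin{proof}
Since $R=\Delta(r-1)$ and $R+r=\Delta(r)$, the claim is clear when $y(x')\geq r-1$. Let $\eta=y(x')\leq r-2$. By Lemma \ref{l-move}, $m(x')\geq m(x)-\eta>\Delta(\eta+1)-\eta>\Delta(\eta)$, so $x'$ is short.
\end{proof}

\begin{lemma}\label{l-par}
Let $D\geq1$, let $v_0,\dots,v_q\in\{0,\dots,D\}^2$, and put $\Lambda=v_0+\ZZP v_1+\dots+\ZZP v_q$. If $\Lambda$ contains a point $\bigl(r,\binom r2\bigr)$, then it contains one with $r\leq10D^4$.
\end{lemma}

\begin{proof}
We may assume that the generators $v_1,\dots,v_q$ are distinct and nonzero, so $q\leq(D+1)^2$. Take such a point with $r$ minimal, fix a representation of it, and suppose that $r>10D^4$. Call a generator \emph{vertical} if its first coordinate is $0$. Since $\binom r2>D+Dr$, there is a vertical generator $(0,a)$, where $1\leq a\leq D$. Since $r>D+2D^2(D+1)^2$, some generator that is not vertical has coefficient at least $2a$.

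Decrease this coefficient by $2a$, and reduce the coefficients of all vertical generators modulo $a$. We obtain $(r',R')\in\Lambda$ with $8D^4<r'<r$ and $r'\equiv r\pmod{2a}$. Hence $R'\equiv\binom r2\equiv\binom{r'}2\pmod a$. Moreover $R'\leq D+Dr'+D^3\leq\binom{r'}2$. Adding copies of $(0,a)$ shows that $\bigl(r',\binom{r'}2\bigr)\in\Lambda$, a contradiction.
\end{proof}

\begin{theorem}\label{t-dec}
There is an algorithm that decides whether a given hypergraph is JM.
\end{theorem}

\begin{proof}
We use Corollary \ref{c-BC}, and may assume that $\cH$ is transversal-free. The functions $h$, $m$, $y$ and the successor relation are definable in Presburger arithmetic. Every set definable there is a finite union of sets of the form $v_0+\ZZP v_1+\dots+\ZZP v_q$, and such a representation can be computed \cite{GS}. In particular (C), which is a Presburger sentence, can be decided. It contains the case $m(x)=0$ of (B1).

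Let $\Sigma$ be the set of pairs $(r,R)\in\ZZP^2$ for which there are $x$ and $t$ such that $R<m(x)\leq R+r$, $y(x)\geq r$, $m(x)\leq t<h(x)$, and no successor $x'$ of $x$ of height $t$ satisfies \eqref{e-thr}. This set is definable. By Lemma \ref{l-thr}, (B1) fails at a position with $m(x)>0$ exactly when $\Sigma$ contains a point $\bigl(r,\binom r2\bigr)$. By Lemma \ref{l-par} this can be decided by a finite search.
\end{proof}

\subsection{Trap-Free Hypergraphs}

Call a number \emph{small} if its binary length is bounded by a polynomial in the size of the input. We use the following consequence of Pottier's bound \cite{Pot}.
\begin{itemize}
\item[(P)] Every solution of an integer system $M\xi=c$ over $\ZZP$ is the sum of one solution of $M\xi=c$ and several solutions of $M\xi=0$, all over $\ZZP$, whose entries have binary length polynomial in that of the system.
\end{itemize}

Encode a packing and its unused stones by $\xi=(\lambda,\sigma)\in\ZZP^\cH\times\ZZP^V$. Put $M\xi=\sum_H\lambda_H\chi(H)+\sigma$ and $\|\xi\|=\sum_H\lambda_H$. Call $\xi$ \emph{optimal} if $\|\xi\|=h(M\xi)$. The next lemma is a standard argument with Graver's test sets \cite{Gra}.

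\begin{lemma}\label{l-gr}
There is a small number $\Gamma$ with the following property. If $\xi$ is optimal, $\xi'\geq0$, and $\xi'_i\leq\xi_i$ whenever $\xi_i<\Gamma$, then $\xi'$ is optimal.
\end{lemma}

\begin{proof}
Apply (P) in each orthant. This gives a small $\Gamma$ such that every integer vector in the kernel of $M$ is a sum of integer kernel vectors from the same orthant, with entries at most $\Gamma$ in absolute value. Suppose that $\xi''\geq0$ has $M\xi''=M\xi'$ and $\|\xi''\|>\|\xi'\|$. Decompose $\xi''-\xi'$ in this way. Some summand $g$ increases $\|\cdot\|$, and $\xi'+g\geq0$. Then $\xi+g\geq0$ as well, contradicting the optimality of $\xi$.
\end{proof}

\begin{lemma}\label{l-small}
If a transversal-free hypergraph has a bad position, then it has one with small entries. Badness can be tested in polynomial time with an NP oracle.
\end{lemma}

\begin{proof}
Let $m(x)>0$, let $H$ be an edge with $h(x^{s(H)})=h(x)-1$, and let $i\in H$. Write $x^{H,i,c}$ for $x^{s(H)}$ with pile $i$ reduced to $c$. Let $c(H,i)$ be the least $c$ for which this position has height $h(x)-1$. We claim that a long $x$ is bad if and only if all these positions $x^{s(H)}$ and $x^{H,i,c(H,i)}$ are short.

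They are reached by height moves, which gives one direction. Conversely, let a height move along $H$ lead to a long position $x'$. If no smallest pile of $x'$ is in $H$, then $x^{s(H)}$ is long by Lemma \ref{l-long}(a). If $i\in H$ is a smallest pile and $c=x'_i$, then $x^{H,i,c}$ is long for the same reason, and $c\geq c(H,i)$. So $x^{H,i,c(H,i)}$ is long by Lemma \ref{l-long}(b). This proves the claim. Heights and the numbers $c(H,i)$ can be found by binary search with an NP oracle, so the second statement follows.

Now fix a bad position $x$, and let $r$ and $R=\binom r2$ satisfy $R<m(x)\leq R+r$. All $c(H,i)$ are positive, since positions with an empty pile are long. List the position $x$, the positions $x^{s(H)}$ for all $H\in\cH$, and the positions $x^{H,i,c}$ for $c=c(H,i)$ and $c=c(H,i)-1$. Append $z-m(z)e$ for every position $z$ listed so far.

Regard $x$, $r$, $R$ and the $c(H,i)$ as variables, and form a linear system over $\ZZP$ as follows.
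\begin{itemize}
\item For each listed position choose a pile that is smallest for the given values, and require that it remain smallest. All listed positions and their minima become affine functions of the variables.
\item For each listed position $z$ fix an optimal vector $\xi$ for its given value. Introduce a vector $\xi'$ of new variables, with $M\xi'=z$ and with $\xi'_i\leq\xi_i$ whenever $\xi_i<\Gamma$. By Lemma \ref{l-gr}, $h(z)=\|\xi'\|$ in every solution.
\item Consider the statement that $R<m(x)\leq R+r$, that the slow height moves are along the same edges as before, that the $c(H,i)$ have their stated meaning, and that $x$ passes the above test with \eqref{e-thr} in place of longness. It is now a Boolean combination of polynomially many linear inequalities. Add each inequality or its negation, whichever holds for the given values.
\end{itemize}
The system has polynomial binary length, and the given values extend to a solution. By Lemma \ref{l-thr}, every solution with $R=\binom r2$ yields a bad position.

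Introduce slack variables, and use (P) to write the given solution as $u_0+u_1+\dots+u_q$, with all entries at most a small number $D$. Apply Lemma \ref{l-par} to the projections of these vectors onto the coordinates $(r,R)$. It gives a solution $u_0+\sum_{i\geq1}n_iu_i$ with $r\leq10D^4$ and $R=\binom r2$. We may set $n_i=0$ whenever $u_i$ projects to zero, and then $\sum_in_i\leq r+R$. This solution has small entries.
\end{proof}

\begin{theorem}\label{t-complete}
Deciding whether a hypergraph is trap-free and JM is $\Pi_2^p$-complete.
\end{theorem}

\begin{proof}
Hardness is Theorem \ref{t-hard}. By Theorem \ref{t-trap}, a hypergraph fails to be trap-free and JM exactly when it has a trap, a transversal edge, or a bad position. By Lemma \ref{l-small}, such an object can be guessed and then verified in polynomial time with an NP oracle.
\end{proof}

\section{Concluding Remarks}\label{s7}

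Theorems \ref{t-char} and \ref{t-dec} apply to all hypergraphs. The reduction to (E1) and the upper bound of Theorem \ref{t-complete} are proved only in the absence of traps. We have not determined whether every JM hypergraph is trap-free, nor the exact complexity of recognition in general.

The case $m(x)=0$ of (C) says that $\G=h$ for every proper induced subhypergraph. Hypergraphs with $\G=h$ are the Tetris hypergraphs of \cite{Tet}. We leave open whether, for a connected transversal-free hypergraph satisfying (E1), this special case already implies (E2).

Finally, the hypergraph $\cH^*$ has nested edges, and its proof uses them. So Theorem \ref{t-D2} does not decide whether (D2) is necessary for uniform hypergraphs. The question of \cite{Comp} on selective compounds of arbitrary JM hypergraphs is not settled here either.

\end{document}
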